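# Optimal zero-free regions for smoothed counting of 0-1 points

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a system of linear equations $\ell_i(x)=\beta_i$ in 0-1 variables, Barvinok considered the expectation of $\exp\{-\frac12\sum_i\gamma_i(\ell_i(x)-\beta_i)^2\}$ over independent Bernoulli variables. He found a zero-free polydisc for it, which shrinks as the weights $\gamma_i$ or the number of equations per variable grow, and deduced a quasi-polynomial algorithm. We determine the best constant in his theorem. For integer matrices, we remove the dependence on both the weights and the number of equations per variable. In particular, for homogeneous equations with coefficients $0,\pm1$ and at most $r$ variables each, the largest polydisc that is zero-free for all weights has radius exactly $1/(2r-1)$. A randomized polynomial time algorithm works on the closed polydisc, and on any larger polydisc approximation is NP-hard.

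## 1. Introduction and examples

**(1.1) Smoothed counting.** Let $A=(\alpha_{ij})$ be a real $m\times n$ matrix without zero rows, let $b=(\beta_1,\dots,\beta_m)$ be a real vector and let $\gamma_1,\dots,\gamma_m>0$ be weights. Let $\xi_1,\dots,\xi_n$ be independent 0-1 random variables with $\mathbf P(\xi_j=1)=p_j$. As a tractable substitute for counting the 0-1 solutions of $Ax=b$, Barvinok [Ba23] proposed the expectation
$$\mathbf E\exp\Big\{-\frac12\sum_{i=1}^m\gamma_i\Big(-\beta_i+\sum_{j=1}^n\alpha_{ij}\xi_j\Big)^2\Big\}.\tag{1.1.1}$$
The larger the weights, the closer (1.1.1) is to the probability of a solution.

For this introduction, let $b=0$ and $p_j<1/2$. Suppose that each column of $A$ has at most $c$ non-zero entries. The main theorem of [Ba23] gives a quasi-polynomial approximation algorithm when
$$\sum_{j=1}^n\frac{p_j}{1-2p_j}\,|\alpha_{ij}|\ \le\ \frac1{2\sqrt{\gamma_i c}}\qquad\text{for } i=1,\dots,m\tag{1.1.2}$$
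holds with some fixed slack. The algorithm rests on the absence of complex zeros in the corresponding polydisc.

We show that the right hand side of (1.1.2) can be raised to $1/\sqrt{e\gamma_ic}$, and that with any larger constant zeros appear. For integer matrices much more is true. The condition
$$\sum_{j=1}^n\frac{p_j}{1-2p_j}\,|\alpha_{ij}|\ \le\ \frac12\qquad\text{for } i=1,\dots,m\tag{1.1.3}$$
suffices, *for all weights and with no sparsity assumption*. In both cases we approximate (1.1.1) in randomized polynomial time, without slack. If $1/2$ in (1.1.3) is replaced by any larger constant, approximating (1.1.1) becomes NP-hard.

Section 2 contains the precise statements, for general $b$. We begin with two consequences.

**(1.2) Example: perfect matchings in hypergraphs.** Let $H=(V,E)$ be a hypergraph with degrees at most $\Delta\ge2$ and edges of size at most $k$. For $C\subset E$, let $\#(C,v)$ be the number of edges of $C$ containing $v$, and let
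$$f(C)=\sum_{v\in V}(\#(C,v)-1)^2.$$
If one perfect matching $M$ is known, then
$$\sum_{C\subset E}z^{|C\triangle M|}e^{-\gamma f(C)/2}\tag{1.2.1}$$
is non-zero, and can be approximated in randomized polynomial time, for all complex $|z|\le1/(2\Delta-1)$, whatever $\gamma$ and $k$ are.

For large $\gamma k$, the radius obtained from [Ba23] is of order $1/(\Delta\sqrt{\gamma k})$. In the limit $\gamma\to\infty$, where only perfect matchings contribute, Barvinok and Regts [BR19] obtained the radius $0.46/(\Delta\sqrt k)$; see also [C+19]. Our zero-free disc persists in this limit.

**(1.3) Connections to the Ising model.** Let $g_{jk}=g_{kj}$ be arbitrary real interactions and let $f_j$ be complex fields. Then
$$\sum_{\eta_1,\dots,\eta_n=\pm1}\exp\Big\{\sum_{j<k}g_{jk}\eta_j\eta_k+\sum_jf_j\eta_j\Big\}\ne0\tag{1.3.1}$$
provided
$$\Re f_j\ \le\ -\frac12\ln3-2\sum_{k:\ g_{jk}<0}|g_{jk}|\qquad\text{for } j=1,\dots,n.$$
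As in the Lee–Yang theorem [LY52], the ferromagnetic interactions play no role in the condition, although here interactions of both signs are present.

**(1.4) Related work.** For $b=0$, integer $A$ and $\gamma_i=\infty$, the zero-free radius in [BR19] is $0.46/(r\sqrt c)$, where $r$ bounds the number of non-zero entries in a row. Barvinok later studied general Lipschitz interactions [Ba24], [Ba26a], [Ba26b]. There too the zero-free region shrinks as the interactions get stronger. Theorem 3.3 of [Ba26a] concerns the analogue of (1.1.1) for integer points, and we improve it in Section 5.1.

Cluster expansion criteria for pair interactions, such as [PY17], involve a sum over all variables that share an equation with a given one. For large weights they give a radius of order $1/(rc)$. If $A$ is non-negative, the model is a repulsive lattice gas. In that case our bounds are close to the classical ones [SS05], and correlation decay [LLY13] goes further on the positive axis. The new phenomenon concerns coefficients of both signs.

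Our proof uses a linear system for shifted partition functions, in the spirit of the Kirkwood–Salsburg equations [Ru69] and their lattice version [GK71]. We solve the system by a random walk, an idea of von Neumann and Ulam [FL50]; see [SA26] for a recent use of sampling in cluster expansions. The particular equations and the gauge functions of Section 3 appear to be new.

## 2. Methods and results

**(2.1) The polynomial.** For $\mathbf z=(z_1,\dots,z_n)\in\mathbb C^n$, let
$$P_{A,b,\gamma}(\mathbf z)=\sum_{\xi_1,\dots,\xi_n\in\{0,1\}}z_1^{\xi_1}\cdots z_n^{\xi_n}\exp\Big\{-\frac12\sum_{i=1}^m\gamma_i\Big(-\beta_i+\sum_{j=1}^n\alpha_{ij}\xi_j\Big)^2\Big\}.$$
The expectation (1.1.1) is $\prod_j(1-p_j)$ times the value of this polynomial at $z_j=p_j/(1-p_j)$.

Our first result holds for all real matrices.

**(2.2) Theorem.** *Let $0<\rho_j<1$ for $j=1,\dots,n$ and suppose that*
$$\sum_{i:\ \alpha_{ik}\ne0}\gamma_i\Big(|\beta_i|+\sqrt e\sum_{j=1}^n\frac{\rho_j}{1-\rho_j}|\alpha_{ij}|\Big)^2\le1\qquad\text{for } k=1,\dots,n.$$
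*Then $P_{A,b,\gamma}(\mathbf z)\ne0$ whenever $|z_j|\le\rho_j$ for all $j$.*

The second is our main result. When all $L_i=1/2$, its hypothesis does not involve the weights.

**(2.3) Theorem.** *Let $A$ be an integer matrix. Given $L_1,\dots,L_m\ge1/2$ and $\rho_1,\dots,\rho_n>0$, let*
$$\lambda_j=\rho_j\exp\Big\{\sum_{i=1}^m\gamma_i\Big(L_i-\frac12\Big)|\alpha_{ij}|\Big\}.$$
*Suppose that $\lambda_j<1$ for all $j$ and that*
$$|\beta_i|+\sum_{j:\ j\ne k}\frac{\lambda_j}{1-\lambda_j}|\alpha_{ij}|\ \le\ L_i\qquad\text{whenever } \alpha_{ik}\ne0.$$
*Then $P_{A,b,\gamma}(\mathbf z)\ne0$ whenever $|z_j|\le\rho_j$ for all $j$.*

Expanding the squares, we have
$$P_{A,b,\gamma}(\mathbf z)=e^{-\frac12\sum_i\gamma_i\beta_i^2}P_{A,0,\gamma}(\mathbf z'),\qquad\text{where}\quad z_j'=z_j\exp\Big\{\sum_i\gamma_i\beta_i\alpha_{ij}\Big\}.$$
Applying the two theorems to $P_{A,0,\gamma}$, we obtain a statement in the form used in [Ba23].

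**(2.4) Corollary.** *Let $\rho_j>0$ and suppose that $\lambda_j=\rho_j\exp\{\sum_i\gamma_i\beta_i\alpha_{ij}\}<1$ for all $j$. Then $P_{A,b,\gamma}(\mathbf z)\ne0$ on the polydisc $|z_j|\le\rho_j$ in each of the following cases.*

1. *Each column of $A$ has at most $c$ non-zero entries and*
$$\sqrt{\gamma_i}\sum_{j=1}^n\frac{\lambda_j}{1-\lambda_j}|\alpha_{ij}|\le\frac1{\sqrt{e}\,\sqrt c}\qquad\text{for } i=1,\dots,m.$$
2. *The matrix $A$ is integer and*
$$\sum_{j=1}^n\frac{\lambda_j}{1-\lambda_j}|\alpha_{ij}|\le\frac12\qquad\text{for } i=1,\dots,m.$$

Theorem 2.2 of [Ba23] is Part 1 with the constant $1/2$ in place of $1/\sqrt e\approx0.607$. The definition (2.1.1) there omits the factor $\frac12$ in the exponent, but the proof in Section 3.7 there includes it, and we follow the proof. The factor is needed: without it, the claim for $b=0$ would be Part 1 with the constant $1/\sqrt2$, which Theorem 2.6 below rules out.

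We say that $\widehat P$ approximates $P\neq 0$ within relative error $\epsilon$ if $\widehat P=Pe^u$ with $|u|\le\epsilon$. If $|z_j|\le(1-\delta)\rho_j$ for a fixed $\delta>0$, the interpolation method [Ba16] gives a deterministic quasi-polynomial algorithm, exactly as in Section 2.3 of [Ba23]. With randomness we can do better.

**(2.5) Theorem.** *There is a randomized algorithm which, given data satisfying the hypotheses of Theorem 2.2 or Theorem 2.3, a point $\mathbf z$ with $|z_j|\le\rho_j$, and $0<\epsilon<1$, approximates $P_{A,b,\gamma}(\mathbf z)$ within relative error $\epsilon$ with probability at least $3/4$. Its running time is polynomial in $m$, $n$, $1/\epsilon$ and $1/(1-\max_j\lambda_j)$, where $\lambda_j=\rho_j$ in the case of Theorem 2.2.*

The bounds are optimal. For an integer $r\ge2$ and real $t>0$, let
$$\rho(r,t)=\max_{L\ge1/2}\ \frac L{L+r-1}\,e^{-(L-1/2)t}.$$
We have $\rho(r,t)\ge1/(2r-1)$. Equality holds for $t\ge2$, since the function being maximized is then decreasing in $L$.

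**(2.6) Theorem.**

1. *Consider matrices with entries $0,\pm1$ and at most $r$ non-zero entries in each row, and weights such that $\sum_i\gamma_i|\alpha_{ij}|\le t$ for all $j$. The polynomials $P_{A,0,\gamma}$ are all zero-free on the polydisc $|z_j|\le\rho$ if and only if $\rho\le\rho(r,t)$. With no restriction on the weights, they are all zero-free there if and only if $\rho\le1/(2r-1)$.*
2. *Neither of the constants $1/\sqrt e$ and $1/2$ in Corollary 2.4 can be replaced by a larger absolute constant.*

**(2.7) Theorem.** *Fix an integer $r\ge2$ and a complex number $z\ne-1$, with rational real and imaginary parts, such that*
$$\Big|\Re\,\frac z{1+z}\Big|>\frac1{2(r-1)}.$$
*Given a matrix $A$ with entries $0,\pm1$ and at most $r$ non-zero entries in each row, and rational weights, it is NP-hard to approximate $|P_{A,0,\gamma}(z,\dots,z)|$ within a factor of $2$.*

Theorem 2.7 applies to all rational $-1<z<-1/(2r-1)$. Hence the radius $1/(2r-1)$ is also the exact computational threshold for polydiscs, unless NP = RP.

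It also applies to $z=p/(1-p)$ for rational $1/(2r-2)<p<1$. For $p$ close to $1/(2r-2)$ and large $r$, the sums in (1.1.3) are at most $rp/(1-2p)$, which is arbitrarily close to $1/2$. This gives the hardness claim of Section 1.1.

**(2.8) The examples revisited.** In Section 1.2, let $\xi_s=1$ if $s\in C\triangle M$ and $\xi_s=0$ otherwise. Then $\#(C,v)-1$ is a linear form in at most $\Delta$ of the variables $\xi_s$, with coefficients $\pm1$ and no constant term. So (1.2.1) is covered by Theorem 2.3 with $L_i=1/2$ and $\rho_j=1/(2\Delta-1)$. The lower bound (3.4.2) below does not depend on $\gamma$, so we may let $\gamma\to\infty$.

When no perfect matching is given, [Ba23] takes $H$ to be $k$-uniform and $\Delta$-regular and selects each edge with probability $1/\Delta$. Here $\beta_i=1$ and $z_j=1/(\Delta-1)$. Theorem 2.3 with $L_i=L$ applies if
$$e^{\gamma k(L-1/2)}\le\frac{(L-1)(\Delta-1)}{L+\Delta-2}.$$
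Taking $L=6$ allows $\gamma=0.064/k$ for all $\Delta\ge3$, and taking $L=4$ allows $\gamma=0.31/k$ for large $\Delta$. In the same normalization, [Ba23] obtains $0.025/k$ and $0.17/k$.

In Section 1.3, write $\eta_j=2\xi_j-1$. Then
$$\eta_j\eta_k=1-2(\xi_j-\xi_k)^2=1+2(\xi_j+\xi_k)^2-4(\xi_j+\xi_k).$$
Use the first expression when $g_{jk}>0$ and the second when $g_{jk}<0$. Up to a non-zero factor, the sum (1.3.1) becomes $P_{A,0,\gamma}(\mathbf z)$ with $r=2$, weights $4|g_{jk}|$, and
$$z_j=\exp\Big\{2f_j+4\sum_{k:\ g_{jk}<0}|g_{jk}|\Big\}.$$
The condition on $f_j$ says that $|z_j|\le1/3$.

Theorems 2.2, 2.3 and 2.5 are proved in Section 3, and Theorems 2.6 and 2.7 in Section 4.

## 3. Proofs of Theorems 2.2, 2.3 and 2.5

**(3.1) Preliminaries.** Let $a_1,\dots,a_n\in\mathbb R^m$ be the columns of $A$ and let $\mu_j=\lambda_j/(1-\lambda_j)$. For $S\subset\{1,\dots,n\}$ and $x=(x_1,\dots,x_m)\in\mathbb R^m$, define
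$$F_S(x)=\sum_{T\subset S}\Big(\prod_{j\in T}z_j\Big)\exp\Big\{-\frac12\sum_{i=1}^m\gamma_i\Big(x_i-\beta_i+\sum_{j\in T}\alpha_{ij}\Big)^2\Big\}.$$
These functions are bounded, and $P_{A,b,\gamma}(\mathbf z)=F_{\{1,\dots,n\}}(0)$. Separating the terms with $j\in T$, we get
$$F_S(x)=F_{S\setminus j}(x)+z_jF_{S\setminus j}(x+a_j)\qquad\text{for } j\in S.\tag{3.1.1}$$
Differentiating term by term, we get
$$\frac{\partial F_S}{\partial x_i}(x)=-\gamma_i(x_i-\beta_i)F_S(x)-\gamma_i\sum_{j\in S}\alpha_{ij}z_jF_{S\setminus j}(x+a_j).\tag{3.1.2}$$

Our plan is to show that, after division by a suitable function $e^{\phi(x)}$, the absolute value of $F_S$ is largest at the origin. In particular, $F_S$ cannot vanish there.

Let $L_i\ge|\beta_i|$ for all $i$. A *gauge* is a function $\phi(x)=\sum_i\phi_i(x_i)$, where each $\phi_i:\mathbb R\to[0,\infty)$ is even, continuous and piecewise smooth, $\phi_i(0)=0$, and
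$$\gamma_iu+\phi_i'(u)\ge\gamma_iL_i\qquad\text{for almost all } u>0.\tag{3.1.3}$$

**(3.2) Lemma.** *Let $\phi$ be a gauge. Let $x_i=\sigma v$, where $\sigma=\pm1$ and $v>0$, and let $x^u$ denote $x$ with the $i$-th coordinate replaced by $\sigma u$. Put*
$$\Phi(u)=\gamma_i\Big(\frac{u^2}2-\sigma\beta_iu\Big)+\phi_i(u).$$
*Then*
$$\begin{aligned}e^{-\phi(x)}F_S(x)={}&e^{-\Phi(v)}\,e^{-\phi(x^0)}F_S(x^0)\\&-\sigma\gamma_i\int_0^ve^{\Phi(u)-\Phi(v)}\,e^{-\phi(x^u)}\sum_{j\in S}\alpha_{ij}z_jF_{S\setminus j}(x^u+a_j)\,du\end{aligned}\tag{3.2.1}$$
*and*
$$e^{-\Phi(v)}+\gamma_i(L_i-|\beta_i|)\int_0^ve^{\Phi(u)-\Phi(v)}\,du\ \le\ 1.\tag{3.2.2}$$

*Proof.* By (3.1.2),
$$\frac d{du}\Big(e^{\Phi(u)-\phi_i(u)}F_S(x^u)\Big)=-\sigma\gamma_ie^{\Phi(u)-\phi_i(u)}\sum_{j\in S}\alpha_{ij}z_jF_{S\setminus j}(x^u+a_j).$$
Integrate over $[0,v]$, multiply by $e^{-\Phi(v)-\phi(x^0)}$, and use $\phi(x^u)=\phi(x^0)+\phi_i(u)$. This gives (3.2.1).

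By (3.1.3), we have $\Phi'\ge\gamma_i(L_i-|\beta_i|)$. Since $\int_0^v\Phi'(u)e^{\Phi(u)-\Phi(v)}du=1-e^{-\Phi(v)}$, we get (3.2.2). ∎

We will read (3.2.1) as one step of a random process. Fix $0<\delta<1$. By a *walk* we mean a set of states with a terminal state $o$, and a rule assigning to each state $\omega\ne o$ a random next state $\omega'$ together with a random complex *multiplier* $w$. We require that each step is either *quiet*, with $w=1$, or a *jump*, with $|w|\le1-\delta$, and that at most $m+n$ quiet steps occur in a row. If the probabilities we list for a step sum to less than $1$, the remaining probability goes to a jump to $o$ with $w=0$.

**(3.3) Lemma.** *Let $\Psi$ be a bounded measurable function on the states of a walk such that*
$$\Psi(\omega)=\mathbf E\,w\Psi(\omega')\qquad\text{for all }\omega\ne o.\tag{3.3.1}$$
*Run the walk from $\omega$ until it reaches $o$ or makes $K$ jumps. Let $Y_K$ be the product of the multipliers if the last state is $o$, and let $Y_K=0$ otherwise. Then*
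$$|\Psi(\omega)|\le|\Psi(o)|\qquad\text{and}\qquad|\Psi(\omega)-\Psi(o)\,\mathbf EY_K|\le(1-\delta)^K|\Psi(o)|.$$

*Proof.* The run has at most $K(m+n+1)$ steps. Iterating (3.3.1), we get $\Psi(\omega)=\mathbf E\,W\Psi(\omega^*)$, where $W$ is the product of the multipliers and $\omega^*$ is the last state. If $\omega^*\ne o$, then $|W|\le(1-\delta)^K$. Hence
$$|\Psi(\omega)-\Psi(o)\,\mathbf EY_K|\le(1-\delta)^K\sup|\Psi|.$$
Since $|Y_K|\le1$, letting $K\to\infty$ gives $\sup|\Psi|=|\Psi(o)|$. Both claims follow. ∎

**(3.4) Proof of Theorem 2.2.** Let $\lambda_j=\rho_j$ and $L_i=|\beta_i|+\sqrt e\sum_j\mu_j|\alpha_{ij}|$. Define
$$\phi_i(u)=\begin{cases}\gamma_i(L_i|u|-u^2/2)&\text{if }|u|\le L_i,\\ \gamma_iL_i^2/2&\text{if }|u|\ge L_i.\end{cases}$$
For $u>0$ we have $\gamma_iu+\phi_i'(u)=\gamma_i\max\{L_i,u\}$, so $\phi$ is a gauge. Since $0\le\phi_i\le\gamma_iL_i^2/2$, the hypothesis of the theorem gives
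$$\phi(y+sa_j)-\phi(y)\ \le\ \frac12\sum_{i:\ \alpha_{ij}\ne0}\gamma_iL_i^2\ \le\ \frac12$$
for all $y\in\mathbb R^m$, all real $s$ and all $j$.

Assume first that $|z_j|\le(1-\delta)\rho_j$ for all $j$, and fix $N\subset\{1,\dots,n\}$. Iterating (3.1.1), we get
$$z_jF_{N\setminus j}(y+a_j)=-\sum_{s\ge1}(-z_j)^sF_N(y+sa_j)\qquad\text{for } j\in N.\tag{3.4.1}$$

We define a walk whose states are the points $x\in\mathbb R^m$, with $o=0$, and let $\Psi(x)=e^{-\phi(x)}F_N(x)$. From $x\ne0$, take the least $i$ with $x_i\ne0$. In the notation of Lemma 3.2:

- With probability $e^{-\Phi(v)}$, make a quiet step to $x^0$.
- For each $j\in N$ and $s\ge1$, with probability density $\sqrt e\,\gamma_i\lambda_j^s|\alpha_{ij}|e^{\Phi(u)-\Phi(v)}$ in $u\in(0,v)$, jump to $y=x^u+sa_j$ with multiplier
$$w=\sigma\,\operatorname{sign}(\alpha_{ij})\Big(-\frac{z_j}{\lambda_j}\Big)^se^{\phi(y)-\phi(x^u)-1/2}.$$

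By (3.2.2) and the choice of $L_i$, the total probability is at most $1$. Jumps have $|w|\le1-\delta$, and each quiet step reduces the number of non-zero coordinates. Substituting (3.4.1) into (3.2.1), we obtain exactly (3.3.1). So Lemma 3.3 gives
$$|F_N(x)|\le e^{\phi(x)}|F_N(0)|\qquad\text{for all } x.$$

Since $\phi(sa_j)\le1/2$, it follows from (3.4.1) and (3.1.1) that, for $j\in N$,
$$|z_jF_{N\setminus j}(a_j)|\le\sqrt e\,\mu_j|F_N(0)|\qquad\text{and}\qquad|F_N(0)|\ge\frac{|F_{N\setminus j}(0)|}{1+\sqrt e\,\mu_j}.\tag{3.4.2}$$
By continuity, (3.4.2) holds on the closed polydisc $|z_j|\le\rho_j$. Starting from $F_\emptyset(0)>0$ and adding one index at a time, we conclude that $P_{A,b,\gamma}(\mathbf z)\ne0$. ∎

**(3.5) Proof of Theorem 2.3.** Let $\{u\}=u-\lfloor u\rfloor$ and define
$$\phi_i(u)=\frac{\gamma_i}2\{u\}(1-\{u\})+\gamma_i\Big(L_i-\frac12\Big)|u|.$$
For non-integer $u>0$ we have $\gamma_iu+\phi_i'(u)=\gamma_i(\lfloor u\rfloor+L_i)$, so $\phi$ is a gauge. The first term of $\phi_i$ has period $1$, and this is where we use that $A$ is an integer matrix. We get
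$$\phi(y+a_j)-\phi(y)\le\phi(a_j)\qquad\text{and}\qquad\lambda_j=\rho_je^{\phi(a_j)}.\tag{3.5.1}$$

Again, assume first that $|z_j|\le(1-\delta)\rho_j$, and fix $N\subset\{1,\dots,n\}$. Call a row $i$ *light* for $S$ if
$$|\beta_i|+\sum_{j\in S}\mu_j|\alpha_{ij}|\le L_i.$$
The states of the walk are the pairs $(S,x)$, with $S\subset N$ and $x\in\mathbb R^m$, such that every row $i$ with $x_i\ne0$ is light for $S$. The terminal state is $o=(N,0)$.

A row that is light for $S$ is light for all subsets of $S$. By the hypothesis, if $k\notin S$ and $\alpha_{ik}\ne0$, then row $i$ is light for $S$. Therefore
$$\text{if }(S,x)\text{ is a state and }k\notin S,\text{ then }(S,x+a_k)\text{ is a state}.\tag{3.5.2}$$
Let
$$\Psi(S,x)=e^{-\phi(x)}F_S(x)\prod_{l\in N\setminus S}(1-\lambda_l).$$

*Suppose that $x\ne0$.* Take the least $i$ with $x_i\ne0$. In the notation of Lemma 3.2:

- With probability $e^{-\Phi(v)}$, make a quiet step to $(S,x^0)$.
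- For each $j\in S$, with probability density $\gamma_i\mu_j|\alpha_{ij}|e^{\Phi(u)-\Phi(v)}$ in $u\in(0,v)$, jump to $(S\setminus j,y)$, where $y=x^u+a_j$, with multiplier
$$w=-\sigma\,\operatorname{sign}(\alpha_{ij})\,\frac{z_j}{\lambda_j}\,e^{\phi(y)-\phi(x^u)}.$$

Row $i$ is light for $S$, so the total probability is at most $1$ by (3.2.2). The new pair is a state by (3.5.2), and jumps have $|w|\le|z_j|/\rho_j\le1-\delta$ by (3.5.1). Since $\mu_j(1-\lambda_j)=\lambda_j$, equation (3.3.1) is (3.2.1) multiplied by $\prod_{l\in N\setminus S}(1-\lambda_l)$.

*Suppose that $x=0$ and $S\ne N$.* Take the least $j\in N\setminus S$. By (3.1.1), we have $F_S(0)=F_{S\cup j}(0)-z_jF_S(a_j)$. By (3.5.1), this reads
$$\Psi(S,0)=(1-\lambda_j)\Psi(S\cup j,0)+\lambda_j\Big(-\frac{z_j}{\rho_j}\Big)\Psi(S,a_j).$$
So with probability $1-\lambda_j$ we make a quiet step to $(S\cup j,0)$, and with probability $\lambda_j$ we jump to $(S,a_j)$ with multiplier $-z_j/\rho_j$.

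Each quiet step either clears a coordinate of $x$, or keeps $x=0$ and enlarges $S$. Hence at most $m+n$ of them occur in a row, and Lemma 3.3 applies. At the state $(N\setminus j,a_j)$ it gives
$$(1-\lambda_j)e^{-\phi(a_j)}|F_{N\setminus j}(a_j)|\le|F_N(0)|.$$
Since $|z_j|e^{\phi(a_j)}\le\lambda_j$, we obtain (3.4.2), even without the factors $\sqrt e$. The proof is completed as in Section 3.4. ∎

**(3.6) Proof of Theorem 2.5.** Let $\kappa=1-\max_j\lambda_j$ and $\delta=\epsilon\kappa/(8n)$. By (3.4.2), throughout the polydisc we have
$$\Big|z_j\frac{\partial}{\partial z_j}\ln P_{A,b,\gamma}\Big|\le\sqrt e\,\mu_j\le\frac2\kappa .$$
Replacing $\mathbf z$ by $(1-\delta)\mathbf z$ thus changes $\ln P_{A,b,\gamma}$ by at most $4n\delta/\kappa=\epsilon/2$. We make this replacement, so that the walks above are defined.

By (3.1.1),
$$P_{A,b,\gamma}(\mathbf z)=F_\emptyset(0)\prod_{k=1}^n(1+R_k),\qquad R_k=z_k\frac{F_{\{1,\dots,k-1\}}(a_k)}{F_{\{1,\dots,k-1\}}(0)},$$
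and $|1+R_k|\ge\kappa/2$ by (3.4.2).

To estimate $R_k$, use the walk with $N=\{1,\dots,k-1\}$. Start it from $\omega=a_k$ in the case of Section 3.4, and from $\omega=(N,a_k)$ in the case of Section 3.5. In both cases
$$R_k=z_ke^{\phi(a_k)}\frac{\Psi(\omega)}{\Psi(o)}\qquad\text{and}\qquad|z_k|e^{\phi(a_k)}\le2.$$
Let $K=\lceil\delta^{-1}\ln(4/\delta)\rceil$. By Lemma 3.3, the random variable $z_ke^{\phi(a_k)}Y_K$ is bounded by $2$ and its mean is within $\delta/2$ of $R_k$. By Chebyshev's inequality, the average $\widehat R_k$ of $\lceil64n/\delta^2\rceil$ independent copies satisfies $|\widehat R_k-R_k|\le\delta$ with probability at least $1-1/(4n)$.

With probability at least $3/4$ this holds for all $k$. Then each $1+\widehat R_k$ approximates $1+R_k$ within relative error $4\delta/\kappa=\epsilon/(2n)$, and we output $F_\emptyset(0)\prod_k(1+\widehat R_k)$.

Each run has at most $K(m+n+1)$ steps. To perform a step from $x\neq0$, draw $u\in[0,v]$ with distribution function $e^{\Phi(u)-\Phi(v)}$, by inverting the explicit piecewise quadratic function $\Phi$. The atom at $u=0$ is the quiet step. If $u>0$, choose each jump with probability equal to its density divided by $\Phi'(u)e^{\Phi(u)-\Phi(v)}$; in Section 3.4, the index $s$ is geometric. Counting arithmetic operations, elementary functions and uniform random numbers at unit cost, the total time is polynomial. ∎

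For rational data, the algorithm is polynomial in the bit model as well. By (3.1.2) and Lemma 3.3, the derivatives of $\Psi/\Psi(o)$ in the directions in which the walk moves are at most exponential in the input size. Performing each step with polynomially many digits therefore makes an exponentially small error in (3.3.1). Since the multipliers are bounded by $1$, these errors only add up.

## 4. Proofs of Theorems 2.6 and 2.7

**(4.1) One equation.** Both proofs use a row $x+\sigma(\xi_1+\dots+\xi_{r-1})$ of weight $\gamma$, where $\sigma=\pm1$ and $x\in\{0,1\}$. Summing over $\xi_1,\dots,\xi_{r-1}$, each with parameter $z$, we get
$$Q(x)=\sum_{s=0}^{r-1}\binom{r-1}sz^se^{-\gamma(x+\sigma s)^2/2}.$$
At $\gamma=0$ we have $Q(0)=Q(1)=(1+z)^{r-1}$. Differentiating in $\gamma$, we find that, as $\gamma\to0$,
$$\frac{Q(1)}{Q(0)}=\exp\Big\{-\gamma\Big(\frac12+\sigma(r-1)\frac z{1+z}\Big)+O(\gamma^2)\Big\},\tag{4.1.1}$$
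uniformly for $z$ in compact subsets of $\mathbb C\setminus\{-1\}$.

**(4.2) Proof of Theorem 2.6.** The "if" statements in Part 1 follow from Theorem 2.3. Take all $L_i$ equal to the maximizer $L$ in the definition of $\rho(r,t)$, or to $L=1/2$ for unrestricted weights. Then $\lambda_j\le L/(L+r-1)$, so $(r-1)\mu_j\le L$.

For the converse we use a tree, as is customary for the repulsive gas [SS05]. Let $\rho>\rho(r,t)$ and choose $\lambda$ with $\rho(r,t)<\lambda<\min\{\rho,1\}$.

For an integer $c\ge2$, we define systems $T_0,T_1,\dots$, each with a root variable. The system $T_0$ has one variable and no rows. The root of $T_{d+1}$ lies in $c-1$ rows. Each of these rows is the sum of that root and the roots of $r-1$ new disjoint copies of $T_d$. All weights are $\gamma=t/c$. Every variable lies in at most $c$ rows, so these systems are of the required type.

Give every variable except the root the parameter $-\lambda$. The polynomial of $T_d$ is then $Z_d^0+z_0Z_d^1$, where $z_0$ is the parameter of the root. Let $h_d=Z_d^1/Z_d^0$, so that $h_0=1$. With $Q$ defined by $\sigma=1$ and $z=-\lambda h_d$, we have
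$$Z_{d+1}^x=\big((Z_d^0)^{r-1}Q(x)\big)^{c-1}\qquad\text{and hence}\qquad h_{d+1}=\big(Q(1)/Q(0)\big)^{c-1}.$$

Define $\nu_0=\lambda$ and, as long as $\nu_d<1$,
$$\nu_{d+1}=\lambda e^{t(\Lambda_d-1/2)},\qquad\text{where}\quad\Lambda_d=\frac{(r-1)\nu_d}{1-\nu_d}.$$
By (4.1.1) and induction on $d$, whenever $\nu_d$ is defined we have $Z_d^0\ne0$ for large $c$, and $\lambda h_d\to\nu_d$ as $c\to\infty$.

If $\lambda\le\nu_d<1$, then $\Lambda_d>1/2$, because $\lambda>1/(2r-1)$. Since $\nu_d=\Lambda_d/(\Lambda_d+r-1)$, the definition of $\rho(r,t)$ gives $\nu_de^{-t(\Lambda_d-1/2)}\le\rho(r,t)$. In other words,
$$\nu_{d+1}\ge\frac\lambda{\rho(r,t)}\,\nu_d.$$
Hence $\nu_d\ge1$ for some $d$. The polynomial of $T_d$ vanishes at $z_0=-1/h_d$, and $|z_0|\to\lambda/\nu_d<\rho$ as $c\to\infty$. This proves Part 1; for unrestricted weights take $t=2$.

For Part 2, take $t=1$, so that $\gamma=1/c$. We have
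$$\rho(r,1)<\max_{L>0}\frac{Le^{1/2-L}}{r-1}=\frac1{\sqrt e\,(r-1)}.$$
So our examples have a zero in the polydisc of radius $\rho=1/(\sqrt e\,(r-1))$. For them, the left hand side in Part 1 of Corollary 2.4 is $r\rho/((1-\rho)\sqrt c)$, and $r\rho/(1-\rho)\to1/\sqrt e$ as $r\to\infty$.

Similarly, take $t=2$ and $\rho=1/(2r-2)$. The left hand side in Part 2 of Corollary 2.4 is $r/(2r-3)$, which tends to $1/2$. ∎

**(4.3) Proof of Theorem 2.7.** We amplify the parameter of a variable until maximum independent sets dominate, a standard device in hardness proofs, cf. [LV99]. Choose $\sigma=\pm1$ so that $\sigma\,\Re\frac z{1+z}<0$. By (4.1.1), we can fix a small rational $\gamma>0$ such that $Q(0)\ne0$ and $h=Q(1)/Q(0)$ satisfies $|h|>1$.

Let $G=(V,E)$ be a graph with $\ell$ vertices, where $\ell$ is large, and let $k$ be its independence number. Put $W=4\ell$. We introduce a variable $\xi_u$ for each $u\in V$, and the following rows:

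- for each edge $\{u,v\}$, the row $\xi_u+\xi_v$, of weight $2W$;
- for each vertex $u$, the row $\xi_u$, of weight $2W(\ell-\deg u)$;
- for each vertex $u$, $J$ copies of the row of Section 4.1 with $x=\xi_u$, each of weight $\gamma$ and each with its own $r-1$ new variables.

Let $e(B)$ be the number of edges inside $B\subset V$. Summing over the new variables, we obtain
$$P_{A,0,\gamma}(z,\dots,z)=Q(0)^{J\ell}\sum_{B\subset V}y^{|B|}e^{-2We(B)},\qquad\text{where}\quad y=zh^Je^{-W\ell}.$$
Choose $J=O(\ell^2)$ so that $e^W\le|y|\le e^{3W/2}$.

Each maximum independent set contributes $y^k$ to the sum. Every other term has absolute value at most $|y|^ke^{-W/2}$. This is clear for smaller independent sets, and if $e(B)\ge1$ it follows from $|B|\le k+e(B)$. Since $2^\ell e^{-W/2}\le1/2$, the absolute value of the sum lies between $|y|^k/2$ and $2^{\ell+1}|y|^k$.

As $|y|\ge e^{4\ell}$, an approximation of $|P_{A,0,\gamma}(z,\dots,z)|$ within a factor of $2$ determines $k$. Computing $k$ is NP-hard [Ka72]. ∎

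## 5. Concluding remarks

**(5.1) Integer points.** Let $\widetilde P_{A,b,\gamma}$ be defined as in Section 2.1, but with each $\xi_j$ ranging over all non-negative integers, and with $|z_j|<1$. Define $F_S$ in the same way. Then (3.1.1) is replaced by
$$F_{S\setminus j}(x)=F_S(x)-z_jF_S(x+a_j),$$
and in (3.1.2) the term $z_jF_{S\setminus j}(x+a_j)$ is replaced by $\sum_{s\ge1}z_j^sF_S(x+sa_j)$.

The walk of Section 3.4, with $-(z_j/\lambda_j)^s$ in place of $(-z_j/\lambda_j)^s$, again gives $|F_N(x)|\le e^{\phi(x)}|F_N(0)|$. Hence $|F_{N\setminus j}(0)|\le(1+\sqrt e)|F_N(0)|$, and Theorem 2.2 holds for $\widetilde P_{A,b,\gamma}$.

If each row has at most $r$ non-zero entries, the Cauchy–Schwarz inequality gives
$$\Big(|\beta_i|+\sqrt e\sum_j\mu_j|\alpha_{ij}|\Big)^2\le e(r+1)\Big(\beta_i^2+\sum_j\mu_j^2\alpha_{ij}^2\Big).$$
So our condition implies the non-vanishing in Theorem 3.3 of [Ba26a], with the constant $64$ there replaced by $e$.

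For integer $A$, run the same walk with the periodic gauge of Section 3.5 for $L_i=1/2$, omitting the factors $\sqrt e$ and $e^{-1/2}$. It shows that $\widetilde P_{A,b,\gamma}\ne0$ on the polydisc $|z_j|\le\lambda_j<1$, for all weights, provided $|\beta_i|+\sum_j\mu_j|\alpha_{ij}|\le1/2$ for all $i$.

**(5.2) Open questions.** For homogeneous equations with coefficients $0,\pm1$, at most $r$ variables each, and all $p_j=p$, the expectation (1.1.1) can be approximated for $p\le1/(2r)$, and the problem is NP-hard for $p>1/(2r-2)$. The two bounds agree as $r\to\infty$, but we have not closed the gap for fixed $r$. For $r=2$, the gap includes instances of the ferromagnetic Ising model, which are tractable by quite different means [JS93].

We also do not know the best constant in Part 1 of Corollary 2.4 for a fixed $c$, or whether Theorem 2.5 can be derandomized. Yin and Zhang [YZ26] recently obtained deterministic polynomial time algorithms for several spin systems of unbounded degree. Their high-temperature condition does not cover arbitrary weights $\gamma_i$.
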